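\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hex}{\mathsf{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Superconvergence on centroidal Voronoi meshes]
{Superconvergence of the Crouzeix--Raviart, Morley and linear elements on centroidal Voronoi meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves superconvergence on unstructured meshes without assuming any local symmetry. The meshes are the Delaunay triangulations of optimal centroidal Voronoi tessellations, on a smooth domain or, with grading, on an arbitrary polygon. For the Crouzeix--Raviart, Morley and conforming linear elements, averaging across edges recovers the stress with error $O(h^{3/2})$, even for solutions with corner singularities. This order is exact unless the logarithm of the mesh size function is harmonic. For a uniform density, the nodal error of the linear element is $O(h^{5/2})$, which is the rate observed by Huang, Qin and Wang in 2008.
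\end{abstract}
\maketitle

\section{Introduction}
Superconvergence by local averaging is well understood on meshes with a symmetry. When any two adjacent triangles form a parallelogram, Brandts \cite{Brandts} gained a half order for the lowest order Raviart--Thomas element. Hu and Ma \cite{HuMa} obtained the same gain for the Crouzeix--Raviart and Morley elements, through their equivalences with mixed methods \cite{Marini,ArnoldBrezzi}. The gain was raised to one order, up to a logarithm, in \cite{Li,HuMaMa}. These two papers also treat mildly structured meshes in the sense of Bank and Xu \cite{BankXuI}, where most pairs of triangles are close to parallelograms; see \cite{XuZhang,WuZhang} for the conforming linear element. In this theory the closeness to parallelograms is a hypothesis. Without it, the known gains in order require a postprocessing whose range grows under refinement \cite{Wang,BankXuII,LiShuiZikatanov}.

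Meshes produced by optimization have no prescribed structure, and yet they superconverge in computations. The best known case is that of centroidal Voronoi tessellations (CVT) \cite{DuFaberGunzburger,DuGunzburger}. On such meshes Huang, Qin and Wang \cite{HQW} observed a nodal error $O(h^{2+\alpha})$ with $\alpha\approx0.5$ for the linear element. Huang et al.\ \cite{HQWD} built an adaptive method on the observed superconvergence of recovered gradients on graded CVT meshes. Existing explanations start from a pattern without defects \cite{ChenWang}, or from a bound on the deviation of the edge lengths \cite{LiQiNieZhang}. However, CVT meshes generally contain vertices of degree five and seven, and to our knowledge the observed rates have not been proved.

This paper proves them for tessellations that minimize the CVT energy. Let $N\approx h^{-2}$ be the number of interior nodes, $\sigma$ the gradient or the Hessian of the solution, $\sigma_h$ its approximation by any of the three elements in the title, and $K_h$ the averaging across edges. Theorem \ref{thm:main} states that
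\[
\|\sigma-K_h\sigma_h\|_0\lesssim h^{3/2}.
\]
No shape regularity, symmetry or connectivity of the mesh is assumed. With a suitable grading the estimate holds on every polygon for all smooth data, and the recovery estimator is asymptotically exact. Theorem \ref{thm:nodal} gives the nodal rate of \cite{HQW} with $\alpha=1/2$. Theorem \ref{thm:sharp} shows that the order $3/2$ cannot be improved, even far from the boundary, if the logarithm of the mesh size function is not harmonic. Thus the half order is the true order on these meshes, in contrast with uniform ones.

The main idea is to bound the finite element error by the excess of the CVT energy. This also covers meshes that are not optimal: a computable relative excess $\varepsilon$ gives the bound $h(|\varepsilon|+h)^{1/2}$. The comparison with mixed elements follows \cite{Brandts,HuMa}. The auxiliary lower bound for the energy is a quadratic stability form of the moment theorem of L.~Fejes T\'oth \cite{LFT}; other stability forms are in \cite{GFT,Gruber01,BourneCristoferi,Tisdell}. The auxiliary upper bound uses the low angle grain boundaries of Read and Shockley \cite{ReadShockley}, arranged dyadically as in branched transport \cite{Xia}. For sharpness, we show that a small recovery error forces the parallelogram property, which in turn forces the sixth powers of the edge vectors to define a holomorphic function. We do not prove that Lloyd's iteration from an arbitrary start reaches $\varepsilon=O(h)$.

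Section 2 defines the meshes and proves that they are shape regular. Section 3 estimates their energy. Section 4 introduces the model problems and the finite elements. Section 5 proves the superconvergence results, and Section 6 proves that the order is sharp.

\section{The centroidal Voronoi tessellation and its triangulation}
We write $\|\cdot\|_{k,G}$ and $|\cdot|_{k,G}$ for the norm and seminorm of $H^k(G)$, and $B(x,t)$ for an open disc. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $h$ and of the nodes, and $a\approx b$ means $a\lesssim b\lesssim a$.

Let $\Omega\subset\R^2$ be a bounded $C^2$ domain or a Lipschitz polygon. Let $Z$ be a set of corners which contains all reentrant ones. Put $r=\dist(\cdot,Z)$, and $r\equiv1$ if $Z$ is empty. Fix $0\le\gamma<1$ and $w\in C^2(\R^2\setminus Z)$ such that, on bounded sets,
\[
w\approx r^\gamma,\qquad |\nabla^jw|\lesssim r^{\gamma-j}\quad(j=1,2).
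\]
If $Z$ is empty, $w$ is an arbitrary positive $C^2$ function. For $h>0$ put
\[
\ell=hw,\qquad A=\tfrac{\sqrt3}{2}\ell^2,\qquad \eta=\ell/r .
\]
Here $\ell$ is the desired edge length and $A$ is the area of the corresponding hexagonal Voronoi cell.

As is common in Delaunay meshing \cite{Ruppert}, we shield the corners in $Z$. Let
\[
D=\{x\in\Omega:r(x)>r_0\},\qquad r_0=(Mh)^{1/(1-\gamma)},
\]
so that $D=\Omega$ if $Z$ is empty. Let $X_\partial\subset\partial D$ be a prescribed set of nodes. It contains the corners of $D$, and the arcs between consecutive nodes have lengths between $c_0\ell$ and $\ell/c_0$, for a fixed $c_0>0$.

The number $\eta_0=\sup_D\eta$ is $O(1/M)$, and it is $O(h)$ if $Z$ is empty. We fix $M$ so large, and take $h$ so small, that $\eta_0$ lies below a threshold depending only on $\Omega$, $w$ and $c_0$. The constants that determine this threshold below do not depend on $M$. We use three elementary facts. First, $|\ell(x)-\ell(y)|\lesssim\eta_0|x-y|$ on $\bar D$. Second, within a distance $\approx r(x)$ of $x\in\bar D$, the domain $D$ is bounded by at most two curves of curvature $\lesssim1/r(x)$. It lies on one side of each, and they meet at one of finitely many angles less than $\pi$. Third, since $\gamma<1$,
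\begin{equation}\label{eq:count}
\int_D\ell^{-2}dx\approx h^{-2},\qquad
\int_D\eta\,\ell^{-2}dx+\int_{\partial D}\ell^{-1}ds\lesssim h^{-1}.
\end{equation}

Let $N$ be the integer part of $\int_DA^{-1}dx$. A node set $X$ consists of $X_\partial$ and $N$ free nodes in $\bar D$. Its CVT energy, with density proportional to $w^{-4}$, and its relative excess are
\[
E(X)=\int_DA^{-2}\dist(x,X)^2dx,\qquad
\varepsilon=\frac{E(X)}{c_6N}-1,\qquad c_6=\frac5{18\sqrt3}.
\]
We call $X$ \emph{optimal} if it minimizes $E$, and \emph{stable} if $E$ cannot be lowered by moving a single free node to another point of $\bar D$. Optimal sets exist by compactness, and they are stable. The Voronoi cell of $p\in X$ in $D$ is denoted by $V_p$. The next lemma uses the exchange argument of \cite{Gruber04,ChoksiLu}.

\begin{lemma}\label{lem:delone}
Let $X$ be stable. Then $\dist(x,X)\lesssim\ell(x)$ on $D$. Each free node $p$ is the centroid of $V_p$ for the weight $A^{-2}$, and its distance from $\partial D$ and from the other nodes is $\gtrsim\ell(p)$.
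\end{lemma}
\begin{proof}
Let $\lambda=\max_{\bar D}\dist(x,X)/\ell(x)$, attained at $x^*$, and put $t=\lambda\ell(x^*)$. Inserting $x^*$ lowers the squared distance by at least $t^2/2$ on $B(x^*,t/4)$. So it lowers $E$ by $\gtrsim\lambda^2\min(1,\lambda^2)$, and this gain can only grow if a node is removed first. Let $s_p$ be the distance from a free node $p$ to the nearest other node. Bounding the cost of removing $p$, we obtain from stability
\begin{equation}\label{eq:exchange}
\lambda^2\min(1,\lambda^2)\lesssim\int_{V_p}\ell^{-4}s_p\,(2|x-p|+s_p)\,dx .
\end{equation}
In particular the nodes are distinct.

For the nodes with $s_p\ge C\ell(p)$, the discs $B(p,C\ell(p)/2)$ are disjoint. By \eqref{eq:count} there are at most $N/2$ such nodes if $C$ is a large constant. Among the other free nodes there is one with $\int_{V_p}\ell^{-2}\lesssim1$. On its cell, $|x-p|\le\lambda\ell(x)$ and $s_p\lesssim(1+\eta_0\lambda)\ell(x)$. The right side of \eqref{eq:exchange} is then $\lesssim(1+\eta_0\lambda)(1+\lambda)$. Since $\eta_0$ is small, $\lambda\lesssim1$. Also $\lambda\gtrsim1$, because $O(N)$ cells cover $D$. Now \eqref{eq:exchange} gives $s_p\gtrsim\ell(p)$ for every free node.

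Hence $V_p$ has area $\gtrsim\ell^2$ and diameter $\lesssim\ell$. For each nearby boundary curve, $V_p$ lies on the inner side of a tangent line up to $O(\eta_0\ell)$. Its centroid therefore lies in $D$, at distance $\gtrsim\ell$ from $\partial D$. If $p$ were not the centroid, moving it there would lower $E$.
\end{proof}

Let $D_h$ be the polygon bounded by the chords between consecutive nodes of $X_\partial$. By Lemma \ref{lem:delone}, and since the corner angles are fixed,
\begin{equation}\label{eq:chord}
\dist(p,e)\gtrsim\ell(p)\quad\text{for each chord $e$ and each node $p\notin e$}.
\end{equation}

\begin{lemma}\label{lem:shape}
Let $X$ be stable. In any Delaunay triangulation of $X$, every chord is an edge. The triangles in $D_h$ have sides $\approx\ell$ and circumradii $\lesssim\ell$, so they are shape regular.
\end{lemma}
\begin{proof}
Let $M'$ be a large constant, with $M'\eta_0$ small. Take the closed disc of radius $M'\ell$ through the endpoints of a chord $e$, with its center on the outer side. The squared distance from this center is strictly convex along the nearby boundary curve. So the disc meets $\bar D$ only within a distance $O(\ell/M')$ of $e$. By \eqref{eq:chord} it contains no further node, and $e$ is a Delaunay edge.

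Let $K\subset\bar D_h$ be a Delaunay triangle and $p$ its vertex with the largest angle. The ray from $p$ to the circumcenter enters the interior of $K$. Suppose that the circumradius exceeds $t=M'\ell(p)$, and let $c$ be the point of the ray with $|c-p|=t$. Then $B(c,t)$ contains no node. If $[p,c]\subset\bar D_h$, Lemma \ref{lem:delone} gives $t\lesssim\ell(p)$. Otherwise $[p,c]$ meets a chord $e\not\ni p$ at a point $y$. This chord crosses $B(c,t)$ completely, so $|e|^2\ge4t|y-p|$, and \eqref{eq:chord} gives $t\lesssim\ell(p)$ again. Both cases are impossible for large $M'$. The lower bound for the sides follows from the separation of the nodes.
\end{proof}

The \emph{CVT mesh} $\cT$ consists of these triangles and of the \emph{fan triangles}, which join each $z\in Z$ to the chords of its shielding arc. The number of fan triangles is bounded, and $\cT$ is shape regular. It triangulates a polygon $\Omega_h$, which equals $\Omega$ if $\Omega$ is a polygon.

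Let $x_K$ and $h_K$ be the centroid and the diameter of $K\in\cT$, and $m_e$ the midpoint of an edge $e$. Put $\eta_K=\delta_K=1$ for fan triangles, and otherwise
\[
\eta_K=\eta(x_K),\qquad
\delta_K=\eta_K+\max_{e\subset\partial K}\Big|\frac{|e|}{\ell(x_K)}-1\Big| .
\]
Put $d_e=1$ for boundary edges and for edges of fan triangles. For any other edge $e=K\cap K'$, with opposite vertices $a$ and $a'$, put $d_e=|a+a'-2m_e|/|e|$. This number vanishes exactly when $K\cup K'$ is a parallelogram. Comparison with the two equilateral triangles on $e$ gives $d_e\lesssim\delta_K+\delta_{K'}$. By \eqref{eq:count},
\begin{equation}\label{eq:D}
\sum_K\eta_K\lesssim h^{-1},\qquad
\cD^2:=h^{-1}+\sum_ed_e^2\lesssim h^{-1}+\sum_K\delta_K^2 .
\end{equation}

\section{Energy analysis of the centroidal Voronoi tessellation}
In this section we first bound $\sum_K\delta_K^2$ by the excess. Then we construct a node set whose excess is $O(h)$.

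\subsection{The lower bound for the energy}
\begin{lemma}\label{lem:lower}
If $X$ is stable, then $\sum_K\delta_K^2\lesssim N\varepsilon+Ch^{-1}$.
\end{lemma}
\begin{proof}
Let $I$ be the set of nodes $p$ with $\dist(p,\partial D)\ge C\ell(p)$, where $C$ is large. Only $O(h^{-1})$ nodes are not in $I$. For $p\in I$, the cell $V_p$ splits into triangles $T$, one for each edge $e=K\cap K'$ at $p$. The vertices of $T$ are $p$ and the circumcenters of $K$ and $K'$, which may coincide. Its height from $p$ is $|e|/2$. Let $\theta$ be its angle at $p$, let $R_1,R_2$ be the adjacent sides, and put $\alpha=6|T|/A$ with $A=A(p)$. Since
\[
\int_T|x-p|^2dx=\frac{|T|}6\,(R_1^2+R_2^2+R_1R_2\cos\theta),
\]
we have, for $\theta>0$,
\[
\frac{6}{c_6A^2}\int_T|x-p|^2dx=\frac{\alpha^2}{g(\theta)}+\frac{\alpha(R_1-R_2)^2}{6c_6A},
\qquad g(\theta)=\frac{5\sin\theta}{\sqrt3\,(2+\cos\theta)} .
\]
Here $g(0)=0$, $g(\pi/3)=1$, and
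\[
g''(\theta)=-\frac{10}{\sqrt3}\,\frac{\sin\theta\,(1-\cos\theta)}{(2+\cos\theta)^3}<0\quad\text{on }(0,\pi).
\]
Put $\beta=g'(\pi/3)$ and $\kappa=1-\beta\pi/3$. Then $\kappa>0$, and $g(\theta)\le\kappa+\beta\theta-c(\theta-\pi/3)^2$ on $[0,\pi]$ for some $c>0$. As $\alpha^2/g=2\alpha-g+(\alpha-g)^2/g$, it follows with a smaller $c$ that
\begin{equation}\label{eq:calib}
\frac{6}{c_6A^2}\int_T|x-p|^2dx\ge2\alpha-\kappa-\beta\theta+c\,\Delta_T,
\end{equation}
where
\[
\Delta_T=(\theta-\pi/3)^2+(\alpha-g(\theta))^2+\alpha(R_1-R_2)^2/A.
\]
Inequality \eqref{eq:calib} also holds in the degenerate case $\theta=\alpha=0$.

We sum \eqref{eq:calib} over all $T$ and all $p\in I$. Freezing $A$ on the cells causes a total error $O(\sum_p\eta(p))=O(h^{-1})$. Thus $\sum\alpha=6N+O(h^{-1})$. At each node, $\sum(\kappa+\beta\theta)=6+\kappa(\deg p-6)$. Euler's formula gives $\sum_{p\in I}(\deg p-6)\le Ch^{-1}$. Therefore
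\[
6E(X)/c_6\ge12N-6N+c\sum_T\Delta_T-Ch^{-1}.
\]
If $\Delta_T$ is small, the sides of $T$ are $(1+O(\Delta_T^{1/2}))\ell(p)/\sqrt3$. Its height then gives $(|e|/\ell(p)-1)^2\lesssim\Delta_T$. If $\Delta_T$ is not small, this bound is trivial. The edges without an endpoint in $I$, the fan triangles and the terms $\eta_K^2$ contribute $O(h^{-1})$.
\end{proof}

\subsection{The upper bound for the energy}
Identify $\R^2$ with $\C$. Let $\Lambda=\mathbb Z+e^{i\pi/3}\mathbb Z$, and let $\Hex$ be its open Voronoi hexagon at the origin. The nodes will be a level set of a map into $\C/\Lambda$ with point singularities.

\begin{lemma}\label{lem:phase}
Let $Q_0$ be a square of side $d$ such that $r\approx d$ on the concentric square $3Q_0$. Suppose that $\bar\eta=\ell/d$, evaluated at its center, is small. There is a set $S$ of $O(1/\bar\eta)$ points and, for each $s\in[1/2,2]$, a smooth map $\Phi:Q_0\setminus S\to\C/\Lambda$ with the following property. If $\varrho=\dist(\cdot,S\cup\partial Q_0)$ and
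\[
\mu(x)=\sup_{B(x,\varrho(x)/2)}\Big(\dist\big(\ell\nabla\Phi,\,s\,SO(2)\big)^2+\ell^2|\nabla^2\Phi|\Big),
\]
then
\begin{equation}\label{eq:mu}
\mu\lesssim\bar\eta+\ell^2/\varrho^2,\qquad
\int_{Q_0\cap\{\varrho\ge\ell\}}\mu\,\ell^{-2}dx\lesssim1/\bar\eta .
\end{equation}
\end{lemma}
\begin{proof}
By scaling let $d=1$. Then $\varphi=\log(\bar\eta/\ell)$ is bounded in $C^2(3Q_0)$. For a dyadic subsquare $Q$ with center $c_Q$ and side $d_Q$, define
\[
\psi_Q(z)=\varphi(c_Q)+i\vartheta_Q+(\varphi_{x_1}-i\varphi_{x_2})(c_Q)\,(z-c_Q).
\]
Here $\vartheta_{Q_0}=0$, and $\vartheta_Q=\operatorname{Im}\psi_{\hat Q}(c_Q)$ if $\hat Q$ is the parent of $Q$. Taylor's formula gives
\[
|\operatorname{Re}\psi_Q-\varphi|+|\psi_Q-\psi_{\hat Q}|\lesssim d_Q^2\quad\text{on }3Q.
\]
Choose a dyadic $L\in[\bar\eta^{1/3},2\bar\eta^{1/3})$, and consider the grid of squares of side $L$. A common side of two grid squares $Q,Q'$ has \emph{generation} $j$ if their smallest common ancestor has side $2^{-j}$. Summing along the two chains of ancestors gives $|\psi_Q-\psi_{Q'}|\lesssim4^{-j}$ on $Q\cup Q'$. Let $\Phi_Q$ be a primitive of $s\bar\eta^{-1}e^{\psi_Q}$. On $Q\cup Q'$,
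\begin{equation}\label{eq:PhiQ}
\ell|\Phi_Q'|=s+O(L^2),\qquad|\Phi_Q''|\lesssim\bar\eta^{-1},\qquad
|\Phi_Q'-\Phi_{Q'}'|\lesssim4^{-j}\bar\eta^{-1}.
\end{equation}

Since $\bar\eta4^j\le L/4$, each side of generation $j$ can be divided into equal segments of length $l\in[\bar\eta4^j,2\bar\eta4^j]$. Let $S$ be the set of all their endpoints. The sides of generation $j$ have total length $2^{j+1}$, so they carry $O(2^{-j}/\bar\eta)$ segments. Hence $\#S\lesssim1/\bar\eta$.

To a segment $[a,b]\subset Q\cap Q'$ attach the lens
\[
U=\Big\{z:\Big|\arg\frac{z-a}{b-z}\Big|<\frac\pi8\Big\},
\]
and put $r_U=\dist(\cdot,\{a,b\})$. The lenses are disjoint, and $U\subset Q\cup Q'$. Let $\chi$ be a fixed smooth function of the above argument, equal to $0$ near the boundary arc in $Q$ and to $1$ near the boundary arc in $Q'$. Then $|\nabla^k\chi|\lesssim r_U^{-k}$ for $k=1,2$. Choose $\omega\in\Lambda$ such that $\Psi=\Phi_{Q'}-\Phi_Q-\omega$ satisfies $|\Psi(a)|\le1$. By \eqref{eq:PhiQ}, $|\Psi|\lesssim1$ and $|\Psi'|\lesssim1/l$ on $U$.

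Define $\Phi=\Phi_Q+\chi\Psi$ on $U$, and $\Phi=\Phi_Q$ on the part of $Q$ outside the lenses. Modulo $\Lambda$, this map is smooth outside $S$. On $U$,
\[
|\nabla\Phi-\nabla\Phi_Q|\lesssim r_U^{-1},\qquad|\nabla^2\Phi|\lesssim\bar\eta^{-1}+r_U^{-2}.
\]
Since $L^4\lesssim\bar\eta$, the first bound in \eqref{eq:mu} follows. If $B(x,\varrho(x)/2)$ meets $U$ at $x'$, then $r_U(x)/2\le r_U(x')\le l$. So $U$ contributes to the integral in \eqref{eq:mu} at most a constant times
\[
\int_{\{c\bar\eta\le r_U\le2l\}}r_U^{-2}dx\lesssim1+j.
\]
The sum over all lenses is $\lesssim\bar\eta^{-1}\sum_j2^{-j}(1+j)\lesssim\bar\eta^{-1}$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $X$ is optimal, then $E(X)\le c_6N+Ch^{-1}$.
\end{lemma}
\begin{proof}
If $Z$ is empty, cover $D$ by one square $Q_0$. Otherwise use the Whitney squares of $\R^2\setminus Z$ that meet $D$. There are boundedly many of each size, so the sum of the numbers $1/\bar\eta$ over these squares is $O(h^{-1})$.

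Let $s_\pm=1\pm C_1h^{1/2}$ and $t\in\R$, with $C_1$ and $t$ to be chosen. In each square take the map of Lemma \ref{lem:phase} with $s=s_-$ for $x_1<t$, and the one with $s=s_+$ for $x_1>t$. Let $\Sigma$ be the union of $\partial D$, the line $x_1=t$, and all sets $S\cup\partial Q_0$. For a large constant $M_1$, with $M_1\eta_0$ small, put
\[
G_k=\{x\in D:\dist(x,\Sigma)>kM_1\ell(x)\},\qquad k=1,2,3.
\]
The set $D\setminus G_3$ is covered by at most $C_2/h$ discs $B(x,\ell(x))$ with centers in $\bar D$, where $C_2$ does not depend on $t$ or $C_1$.

Let $x\in G_1$. By \eqref{eq:mu}, the matrix $\ell(x)\nabla\Phi$ is within $1/10$ of a fixed rotation on $B(x,M_1\ell(x)/2)$. A lift of $\Phi$ to this disc is therefore injective, and its image contains $B(\Phi(x),2)$. For $y\in\C/\Lambda$ put $Y_y=\{p\in G_2:\Phi(p)=y\}$. The local preimages of $\Phi(p)+\Hex$, $p\in Y_y$, lie in $G_1$. They are disjoint, since no two points of $\Hex$ are congruent modulo $\Lambda$. With $F=\ell\nabla\Phi$ this gives
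\[
\#Y_y\le n(t):=|\Hex|^{-1}\int_{G_1}\det\nabla\Phi\,dx=\int_{G_1}A^{-1}\det F\,dx .
\]
The function $n$ is continuous. When the line is far from $D$, \eqref{eq:mu} and the Cauchy--Schwarz inequality give $n=s_\pm^2N+O(h^{-3/2})$, uniformly in $C_1$. So we can fix $C_1$, and then $t$, such that $n(t)=N-C_2/h$.

Let $x\in G_3$, and choose $v\in\bar\Hex$ congruent to $y-\Phi(x)$. The local preimage of $\Phi(x)+v$ belongs to $Y_y$, and it equals $x+\ell F(x)^{-1}v+O(\ell\mu(x))$. If $y$ is uniformly distributed on $\C/\Lambda$, then $v$ is uniformly distributed on $\Hex$, where $vv^T$ has mean $\frac5{72}\mathrm{Id}$. Hence, with the Frobenius norm,
\[
\operatorname*{mean}_y\,A^{-2}\dist(x,Y_y)^2\le c_6A^{-1}\big(\tfrac12|F^{-1}|^2+C\mu\big).
\]
The function $\frac12|F^{-1}|^2+\det F$ equals $2$ on $SO(2)$, and its derivative vanishes there. Thus $\frac12|F^{-1}|^2\le2-\det F+C(h+\mu)$. Integrating and using \eqref{eq:mu}, we find a $y$ with
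\[
\int_{G_3}A^{-2}\dist(x,Y_y)^2dx\le c_6(2N-n(t))+Ch^{-1}\le c_6N+Ch^{-1}.
\]
Add the centers of the covering discs to $Y_y$. The resulting set has at most $N$ points, and $D\setminus G_3$ contributes $O(h^{-1})$ to its energy. Adding further nodes does not increase the energy.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} and \eqref{eq:D} give the following result.
\begin{corollary}\label{cor:defect}
If $X$ is stable, then $\cD^2+\sum_K\delta_K^2\lesssim h^{-2}(|\varepsilon|+h)$. If $X$ is optimal, then $|\varepsilon|\lesssim h$, and hence $\cD^2+\sum_K\delta_K^2\lesssim h^{-1}$.
\end{corollary}

\section{The model problems and their finite elements}
The Poisson problem seeks $u\in H^1_0(\Omega)$ with $-\Delta u=f\in H^1(\Omega)$; its stress is $\sigma=\nabla u$. The plate problem seeks $u\in H^2_0(\Omega)$ with $\Delta^2u=f\in L^2(\Omega)$; its stress is $\sigma=\nabla^2u$. In both cases we assume
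\begin{equation}\label{eq:reg}
|\nabla^j\sigma|\lesssim r^{1-2\gamma-j}\quad\text{in }\Omega,\qquad j=0,1,2 .
\end{equation}
Constants may now depend on $u$ and $f$. If $Z$ is empty, \eqref{eq:reg} says that $\sigma\in W^{2,\infty}(\Omega)$, which holds for a smooth domain and smooth $f$. On a polygon, the corner singularities of $\sigma$ are weaker than $r^{-1/2}$ for both problems \cite{Grisvard,BlumRannacher}. So \eqref{eq:reg} holds on every polygon and for every $f\in C^\infty(\bar\Omega)$, if $Z$ contains all corners and $\gamma\ge3/4$.

If $\partial\Omega$ is curved, we extend $u$ to $\R^2$ with the same regularity and define $f$ outside $\Omega$ by the equation. Inner products and norms without a domain are taken over $\Omega_h$. Let $\nabla_h$ be the piecewise gradient, $\Pi_0$ the projection onto piecewise constants, and $I_h$ the linear interpolation at the vertices. Let $\nu$ and $t$ denote unit normals and tangents of edges.

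The linear element space $V_{\rm L}$ consists of the piecewise linear functions in $H^1_0(\Omega_h)$. The Crouzeix--Raviart space $V_{\rm CR}$ consists of the piecewise linear functions that are continuous at interior edge midpoints and vanish at boundary ones. The Morley space $V_{\rm M}$ consists of the piecewise quadratics whose vertex values and midpoint normal derivatives are single valued and vanish on $\partial\Omega_h$. The discrete solutions satisfy
\[
(\nabla u_{\rm L},\nabla v)=(f,v),\quad(\nabla_hu_{\rm CR},\nabla_hv)=(f,v),\quad(\nabla_h^2u_{\rm M},\nabla_h^2v)=(f,v)
\]
for all $v$ in the respective space. We write $\sigma_h$ for any of $\nabla u_{\rm L}$, $\nabla_hu_{\rm CR}$ and $\nabla_h^2u_{\rm M}$.

For a piecewise constant field $q$, let $K_hq$ be the piecewise linear field whose value at $m_e$ is the mean of $q$ over the one or two triangles containing $e$, taken with equal weights. On interior edges this is the operator of \cite{Brandts,HuMa}. Shape regularity gives $\|K_hq\|_0\lesssim\|q\|_0$.

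We need two mixed methods. The Raviart--Thomas stress $\sigma_{\rm RT}\in H(\dv,\Omega_h)$ lies in $P_0^2+xP_0$ on each triangle. It satisfies $\dv\sigma_{\rm RT}=-\Pi_0f$ and is orthogonal to the divergence free fields of this space. The Hellan--Herrmann--Johnson stress $\sigma_{\rm HHJ}$ is a piecewise constant symmetric matrix field with continuous component $\tau_{\nu\nu}=\nu^T\tau\nu$. Together with some $u_{\rm HHJ}\in V_{\rm L}$ it satisfies
\begin{equation}\label{eq:HHJ}
(\sigma_{\rm HHJ},\tau)+b(\tau,u_{\rm HHJ})=0,\qquad b(\sigma_{\rm HHJ},v)=-(f,v)
\end{equation}
for all such fields $\tau$ and all $v\in V_{\rm L}$, where $b(\tau,v)=\sum_K\int_{\partial K}\tau_{\nu\nu}\partial_\nu v\,ds$. The interpolations $\Pi_{\rm RT}$ and $\Pi_{\rm HHJ}$ preserve the edge means of $\tau\cdot\nu$ and of $\tau_{\nu\nu}$, respectively.

Let $\bar u_{\rm CR}$ and $\bar u_{\rm M}$ be the discrete solutions with the loads $(\Pi_0f,v)$ and $(f,I_hv)$. On any triangulation, $\nabla_h\bar u_{\rm CR}=\Pi_0\sigma_{\rm RT}$ by \cite{Marini}, and $\nabla_h^2\bar u_{\rm M}=\sigma_{\rm HHJ}$ by \cite{ArnoldBrezzi}. The loads are changed by $(f-\Pi_0f,v-\Pi_0v)$ and $(f,v-I_hv)$. Since $h_K\lesssim h$, it follows that
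\begin{equation}\label{eq:equiv}
\|\nabla_hu_{\rm CR}-\Pi_0\sigma_{\rm RT}\|_0\lesssim h^2|f|_1,\qquad
\|\nabla_h^2u_{\rm M}-\sigma_{\rm HHJ}\|_0\lesssim h^2\|f\|_0 .
\end{equation}

\section{Superconvergence analysis of the three elements}
In this section $X$ is stable. We first estimate the mixed elements in terms of $\cD$, and then pass to the three elements by \eqref{eq:equiv}.

\subsection{The superconvergence result of the mixed elements}
Let $P=\Pi_0\Pi_{\rm RT}$ for vector fields and $P=\Pi_{\rm HHJ}$ for symmetric matrix fields.

\begin{lemma}\label{lem:pair}
Let $\sigma$ be a field satisfying \eqref{eq:reg}. Let $\tau$ be piecewise constant with continuous $\tau\cdot\nu$, respectively $\tau_{\nu\nu}$. Then
\[
|(\sigma-P\sigma,\tau)|\lesssim h^2\cD\|\tau\|_0,\qquad\|\sigma-K_hP\sigma\|_0\lesssim h^2\cD .
\]
\end{lemma}
\begin{proof}
Outside the fans, \eqref{eq:reg} and $h_K\approx hr^\gamma$ give
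\begin{equation}\label{eq:equi}
h_K^2|\nabla\sigma|\lesssim h^2,\qquad h_K^3|\nabla^2\sigma|\lesssim h^2\eta_K\quad\text{on }K.
\end{equation}
On a fan triangle, $|\sigma(m_e)|$ and the edge means of $|\sigma|$ are $\lesssim r_0^{1-2\gamma}$, and $\|\sigma\|_{0,K}\lesssim r_0^{2-2\gamma}\lesssim h^2$. So for every $K$ and each of its edges,
\begin{equation}\label{eq:crude}
\|\sigma-P\sigma\|_{0,K}+h_K\big|\sigma(m_e)-(P\sigma)|_K\big|\lesssim h^2 .
\end{equation}
Moreover, linear interpolation of $\sigma$ at the three midpoints has error $\lesssim h^2\eta_K$ in $L^2(K)$.

Fix a normal $\nu_e$ for each edge, and let $\tau_e$ be $\tau\cdot\nu_e$ or $\nu_e^T\tau\nu_e$. Write $\tau|_K=\sum_{e\subset\partial K}\tau_eb_{K,e}$. For vectors we take $b_{K,e}=\pm|e|(m_e-x_K)/|K|$, with the plus sign if $\nu_e$ points out of $K$. For matrices we take the dual basis. In both cases $b_{K,e}$ is bounded and depends smoothly on the vertices, and $b_{K,e}=b_{K',e}$ if $K\cup K'$ is a parallelogram. Put
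\[
\mathcal R_e=\sum_{K\supset e}b_{K,e}\cdot\int_K(\sigma-P\sigma)\,dx,\qquad
\mathcal R_e'=(\sigma-K_hP\sigma)(m_e).
\]
We claim that, for $K\supset e$,
\begin{equation}\label{eq:claim}
|e|^{-1}|\mathcal R_e|+|e|\,|\mathcal R_e'|\lesssim h^2(d_e+\eta_K).
\end{equation}
For boundary and fan edges this follows from \eqref{eq:crude}. For another edge $e=K\cap K'$, expand $\sigma$ at $m_e$. The constant term contributes nothing, and by \eqref{eq:equi} the second order remainder contributes $O(h^2\eta_K)$. The linear term is odd about $m_e$. If $K\cup K'$ is a parallelogram, its image under $P$ is odd as well, so its contribution vanishes. In general, a parallelogram is reached by moving the opposite vertex of $K'$ along a segment of length $d_e|e|$, through shape regular triangles. By smooth dependence and scaling, the linear term contributes $O(d_e|e|^2|\nabla\sigma(m_e)|)=O(h^2d_e)$. This proves \eqref{eq:claim}.

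Now $(\sigma-P\sigma,\tau)=\sum_e\tau_e\mathcal R_e$ and $\sum_e|e|^2\tau_e^2\lesssim\|\tau\|_0^2$. Both estimates follow from \eqref{eq:claim} and \eqref{eq:D}.
\end{proof}

\begin{theorem}\label{thm:close}
Under \eqref{eq:reg}, each of
\[
\|\sigma_{\rm RT}-\Pi_{\rm RT}\sigma\|_0,\qquad\|\sigma_{\rm HHJ}-\Pi_{\rm HHJ}\sigma\|_0,\qquad\|\nabla(u_{\rm L}-I_hu)\|_0
\]
is $\lesssim h^2\cD$, for the corresponding model problem.
\end{theorem}
\begin{proof}
The field $\tau=\sigma_{\rm RT}-\Pi_{\rm RT}\sigma$ is divergence free, hence piecewise constant, and $(\sigma_{\rm RT},\tau)=0$. Therefore
\[
\|\tau\|_0^2=(\sigma-P\sigma,\tau)-\int_{\partial\Omega_h}u\,\tau\cdot\nu\,ds .
\]

Next let $\tau=\sigma_{\rm HHJ}-\Pi_{\rm HHJ}\sigma$. For $v\in V_{\rm L}$, two integrations by parts give $b(\Pi_{\rm HHJ}\sigma,v)=b(\sigma,v)=-(f,v)$. Near $Z$ they are justified by removing small discs and using \eqref{eq:reg}. Thus $b(\tau,v)=0$, and \eqref{eq:HHJ} gives $(\sigma_{\rm HHJ},\tau)=0$. Since $u-I_hu$ vanishes at the vertices,
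\[
(\sigma,\tau)=\sum_K\int_{\partial K}\tau_{\nu\nu}\partial_\nu(u-I_hu)\,ds=\int_{\partial\Omega_h}\tau_{\nu\nu}\partial_\nu u\,ds .
\]
Hence
\[
\|\tau\|_0^2=(\sigma-P\sigma,\tau)-\int_{\partial\Omega_h}\tau_{\nu\nu}\partial_\nu u\,ds .
\]

The two boundary integrals vanish for a polygon. For a $C^2$ domain, $u$, respectively $\nabla u$, is $O(h^2)$ on $\partial\Omega_h$. An inverse trace inequality then bounds them by $Ch^{3/2}\|\tau\|_0\le Ch^2\cD\|\tau\|_0$. Lemma \ref{lem:pair} gives the first two estimates.

For the third, note that $P\curl u=\curl I_hu$. With $\tau=\curl(u_{\rm L}-I_hu)$, Galerkin orthogonality gives $\|\tau\|_0^2=(\curl u-P\curl u,\tau)$, and Lemma \ref{lem:pair} applies.
\end{proof}

\subsection{The superconvergence result of the recovered stresses}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:reg}, and let $\sigma_h$ be given by the Crouzeix--Raviart, Morley or linear element on the CVT mesh of $X$. If $X$ is stable, then
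\[
\|\sigma-K_h\sigma_h\|_0\lesssim h\,(|\varepsilon|+h)^{1/2}.
\]
If $X$ is optimal, then
\[
\|\sigma-K_h\sigma_h\|_0\lesssim h^{3/2}\approx N^{-3/4}.
\]
\end{theorem}
\begin{proof}
For the two nonconforming elements, \eqref{eq:equiv} and Theorem \ref{thm:close} give $\|P\sigma-\sigma_h\|_0\lesssim h^2\cD$. By Lemma \ref{lem:pair},
\[
\|\sigma-K_h\sigma_h\|_0\lesssim\|\sigma-K_hP\sigma\|_0+\|P\sigma-\sigma_h\|_0\lesssim h^2\cD .
\]
For the linear element, apply the same argument to $\curl u$ and $\curl u_{\rm L}$. Corollary \ref{cor:defect} gives both assertions.
\end{proof}

\begin{corollary}
If $X$ is optimal, \eqref{eq:reg} holds and $u\ne0$, then
\[
\frac{\|K_h\sigma_h-\sigma_h\|_0}{\|\sigma-\sigma_h\|_0}=1+O(N^{-1/4}).
\]
\end{corollary}
\begin{proof}
By the boundary conditions $\sigma$ is not constant, so $\nabla\sigma$ stays away from zero on some disc. Since $\sigma_h$ is piecewise constant, $\|\sigma-\sigma_h\|_0\gtrsim h$. Now use Theorem \ref{thm:main}.
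\end{proof}

\subsection{The nodal superconvergence result of the linear element}
\begin{theorem}\label{thm:nodal}
Let $\Omega$ be a convex polygon or a $C^2$ domain, let $Z$ be empty and $w\equiv1$, and let $X$ be optimal. For a $C^2$ domain, suppose that the boundary edges have length $h(1+O(h^{1/2}))$. If $u\in W^{3,\infty}(\Omega)$, then
\[
\Big(\frac1N\sum_{p\in X}|u(p)-u_{\rm L}(p)|^2\Big)^{1/2}\lesssim h^{5/2}.
\]
\end{theorem}
\begin{proof}
The left side is equivalent to $\|\xi\|_0$, where $\xi=u_{\rm L}-I_hu$ is extended by zero. Theorem \ref{thm:close} and Corollary \ref{cor:defect} give $\|\nabla\xi\|_0\lesssim h^{3/2}$. Let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi=\xi$, and extend it so that $\|\psi\|_{2,\R^2}\lesssim\|\xi\|_0$. The set $\Omega_h\setminus\Omega$ has width $O(h^2)$, so $\|\xi\|_{0,\Omega_h\setminus\Omega}\lesssim h^2\|\nabla\xi\|_0$. With $v=I_h\psi\in V_{\rm L}$ we obtain
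\[
\|\xi\|_0^2=(\nabla\xi,\nabla v)+O(h^{5/2})\|\xi\|_0 .
\]
Put $J_e=\sum_{K\supset e}\partial_\nu v|_K$, with outward normals. Galerkin orthogonality and the error formula of the trapezoidal rule give
\begin{equation}\label{eq:trap}
(\nabla\xi,\nabla v)=\sum_eJ_e\int_e(u-I_hu)\,ds
=\sum_eJ_e\Big(-\frac{|e|^2}{12}\int_eu_{tt}\,ds+O(h^4)\Big).
\end{equation}

The cofactor matrix of $\nabla^2u$ is divergence free, and $\nabla v$ is constant on $K$. Hence $\int_{\partial K}(u_{tt}\partial_\nu v-u_{\nu t}\partial_tv)\,ds=0$. When we sum over $K$, the second terms cancel on interior edges and vanish on boundary edges. Thus $\sum_eJ_e\int_eu_{tt}\,ds=0$, and we may replace $|e|^2$ by $|e|^2-h^2$ in \eqref{eq:trap}.

For an interior edge $e\subset K$, the bracket is then $O(h^3\delta_K)$. The sum of $J_e^2$ over these edges is $\lesssim|\psi|_2^2$. By Corollary \ref{cor:defect} they contribute $O(h^{5/2})\|\xi\|_0$. For a boundary edge the bracket is $O(h^{7/2})$, by the hypothesis on its length or because $u_{tt}=0$ on the sides of a polygon. The trace inequality bounds the sum of $|J_e|$ over boundary edges by $Ch^{-1}\|\psi\|_2$. So these edges also contribute $O(h^{5/2})\|\xi\|_0$.
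\end{proof}

\section{Sharpness analysis of the superconvergence order}
Fix an open disc $\cO\Subset\Omega$ and a function $\chi_0\in C_0^\infty(\Omega)$ equal to $1$ near $\bar\cO$. The \emph{test solutions} are $u=\chi_0q$, where $q$ runs through the three quadratic monomials for the Poisson problem, and through the four cubic monomials for the plate problem. For each of the three elements, and for $K\subset\cO$, put
\[
\epsilon_K=h^{-2}\sum_q\|\sigma-K_h\sigma_h\|_{0,K}.
\]
We first show that the recovery error controls the deviation from parallelograms. Then we show that this deviation cannot be too small.

\subsection{The necessity of the parallelogram property}
For $e=K\cap K'$, take Cartesian coordinates $(s,t)$ with origin $m_e$ and with $e$ on the $s$-axis. Let $(s_1,t_1)$ and $(s_2,t_2)$ be the opposite vertices.

\begin{lemma}\label{lem:converse}
Let the mesh be shape regular with $h_K\approx h$ near $\bar\cO$, and let $K,K'\subset\cO$. For all three elements,
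\[
|s_1+s_2|\lesssim h(\epsilon_K+\epsilon_{K'}).
\]
For the linear and Morley elements, $|t_1+t_2|$ obeys the same bound. For the Crouzeix--Raviart element,
\begin{equation}\label{eq:area}
\Big|\sum_{\tilde K}(|\tilde K|-|K|)\Big|\lesssim h^2\epsilon_K,
\end{equation}
where $\tilde K$ runs through the three neighbors of $K$.
\end{lemma}
\begin{proof}
The field $\sigma-K_h\sigma_h$ is linear on $K$, so its values at the midpoints are $O(h\epsilon_K)$. By linearity this holds for every homogeneous $q$ of the given degree with bounded coefficients.

Suppose that the component of $\sigma_h$ which defines the interpolation is continuous across the edges of $K$ and $K'$. At the midpoints it then agrees with the same component of $K_h\sigma_h$. So $\sigma_h=P\sigma+O(h\epsilon_K)$ on $K$, and likewise on $K'$, where for the linear element $P\sigma$ stands for $\nabla I_hu$. It follows that
\begin{equation}\label{eq:exact}
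\tfrac12\big((P\sigma)|_K+(P\sigma)|_{K'}\big)-\sigma(m_e)=O\big(h(\epsilon_K+\epsilon_{K'})\big).
\end{equation}
The left side does not change if a constant is added to $\sigma$. So we may take $q$ homogeneous in $(s,t)$.

For the linear element the tangential component is continuous. On $K$ we have $\nabla I_h(st)=(0,s_1)$ and $\nabla I_h(t^2)=(0,t_1)$. Thus \eqref{eq:exact} gives both bounds.

For the Morley element, $f=0$ near $\bar\cO$. Testing with the basis function of an edge shows that $(\sigma_h)_{\nu\nu}$ is continuous. For $q=s^3/6$, the three interpolation conditions on $K$ give
\[
(\Pi_{\rm HHJ}\nabla^2q)|_K=\begin{pmatrix}s_1&t_1/4\\t_1/4&0\end{pmatrix}.
\]
Again \eqref{eq:exact} gives both bounds.

For the Crouzeix--Raviart element, $f$ is constant near $\bar\cO$. Let $\nu$ point out of $K$. Testing with the basis function of $e$ gives
\begin{equation}\label{eq:CRjump}
|e|\,(\sigma_h|_K-\sigma_h|_{K'})\cdot\nu=f\,(|K|+|K'|)/3 .
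\end{equation}
For harmonic $q$ the normal component is therefore continuous. Choose $q$ with $\nabla q=\curl(st)$. Then $P\sigma=\curl I_h(st)$, and \eqref{eq:exact} bounds $s_1+s_2$. For $q=|x|^2/2$ we have $f=-2$, and \eqref{eq:CRjump} yields
\[
|e|\,\sigma_h|_K\cdot\nu=\int_e\sigma\cdot\nu\,ds-(|K|+|K'|)/3+O(h^2\epsilon_K).
\]
The same holds on the other edges of $K$. The three left sides sum to zero, and the three integrals sum to $2|K|$. This gives \eqref{eq:area}.
\end{proof}

\begin{remark}
The centroid property alone does not imply superconvergence. For $w\equiv1$, a square grid on the unit square is centroidal. Its triangulation with alternating diagonals is Delaunay and has $|s_1+s_2|=|e|$ on all interior grid edges. By Lemma \ref{lem:converse}, each of the three elements has a recovery error $\gtrsim h$ there for some test solution. Some control of the energy, as in Theorem \ref{thm:main}, is thus needed.
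\end{remark}

\subsection{The lower bound for the recovery error}
\begin{lemma}\label{lem:holo}
Let $\cO'\Subset\Omega$ be a disc. Suppose that a sequence of CVT meshes with $h\to0$ satisfies
\[
\sum_K\delta_K^2\lesssim h^{-1},\qquad\sum_{e\subset\cO'}d_e^2=o(h^{-1}).
\]
Then $\log w$ is harmonic in $\cO'$.
\end{lemma}
\begin{proof}
Regard an oriented edge $e$ as a complex number. The bounded quantity $\zeta_e=(h/e)^6$ does not depend on the orientation. Let $e_1,e_2,e_3$ be the counterclockwise edges of $K$. Put
\[
\zeta_K=\tfrac13\sum_j\zeta_{e_j},\qquad S_K=\sum_j\zeta_{e_j}e_j=h^6\sum_je_j^{-5}.
\]
The three edges of an equilateral triangle have the same sixth power, and $\sum_je_j=0$. Hence
\begin{equation}\label{eq:zeta}
|\zeta_{e_j}-\zeta_K|+\big||\zeta_K|-w(x_K)^{-6}\big|+h^{-1}|S_K|\lesssim\delta_K .
\end{equation}

For $e=K\cap K'$ we claim that
\begin{equation}\label{eq:S}
|S_K+S_{K'}|\lesssim h\,d_e(\delta_K+\delta_{K'}).
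\end{equation}
Reflecting $K'$ through $m_e$ changes the sign of $S_{K'}$. It produces a triangle on the base $e$ whose apex is at distance $d_e|e|$ from that of $K$. With the base $e_1=e$ fixed, $S$ is a holomorphic function of the apex, with derivative $-5(\zeta_{e_2}-\zeta_{e_3})$. This derivative vanishes at the equilateral apex, so it is $O(\delta_K+\delta_{K'})$ on the segment between the two apexes. This proves \eqref{eq:S}.

Let $\cO''\Subset\cO'$ be a disc and $\xi\in C_0^\infty(\cO'')$. Let $\xi_e$ and $\xi_K$ be the means of $\xi$ over $e$ and $K$. Then $|\xi_e-\xi_K|\lesssim|\xi|_{1,K}$ and $\sum_je_j\xi_{e_j}=2i\int_K\partial_{\bar z}\xi\,dx$. Let $\zeta_h$ be the function with the values $\zeta_K$. Each edge occurs with both orientations, so
\[
0=\sum_K\sum_j\zeta_{e_j}e_j\xi_{e_j}
=2i\int\zeta_h\partial_{\bar z}\xi\,dx+\sum_K\xi_KS_K+O\Big(h\sum_K\delta_K|\xi|_{1,K}\Big).
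\]
Up to an error of the same form, $\sum_K\xi_KS_K$ equals $\frac13\sum_e\xi_e(S_K+S_{K'})$. By \eqref{eq:S} and the hypotheses,
\[
\Big|\int\zeta_h\partial_{\bar z}\xi\,dx\Big|\le o(1)\|\xi\|_{L^\infty}+Ch^{1/2}|\xi|_1\le o(1)\|\xi\|_{W^{1,4}}.
\]
Thus $\partial_{\bar z}\zeta_h\to0$ in $W^{-1,4/3}(\cO'')$.

A subsequence of $\zeta_h$ converges weakly$^*$ in $L^\infty(\cO'')$ to a holomorphic function $\zeta$. By Rellich's theorem it converges strongly in $W^{-1,4/3}(\cO'')$. The interior elliptic estimate for $\partial_{\bar z}$, applied to $\zeta_h-\zeta$, now gives strong convergence in $L^{4/3}_{\rm loc}(\cO'')$. Since $h^2\sum_K\delta_K^2\to0$, \eqref{eq:zeta} yields $|\zeta|=w^{-6}$. So $\log w=-\frac16\log|\zeta|$ is harmonic in $\cO''$, which was arbitrary.
\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that $\log w$ is not harmonic in $\cO$, and let $X$ be optimal. For each of the three elements and all small $h$,
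\[
\max_q\|\sigma-K_h\sigma_h\|_{0,\cO}\approx h^{3/2},
\]
where the maximum is taken over the test solutions.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:main}. If the lower bound fails, then $\sum_{K\subset\cO}\epsilon_K^2=o(h^{-1})$ along a sequence with $h\to0$. By Corollary \ref{cor:defect} and Lemma \ref{lem:holo}, it suffices to show that $\sum_{e\subset\cO'}d_e^2=o(h^{-1})$ for every disc $\cO'\Subset\cO$. For the linear and Morley elements this follows at once from Lemma \ref{lem:converse}.

For the Crouzeix--Raviart element put $\alpha_K=|K|/h^2$. Since $|t_1+t_2|\lesssim h|\alpha_K-\alpha_{K'}|$, Lemma \ref{lem:converse} gives
\begin{equation}\label{eq:dCR}
d_e\lesssim\epsilon_K+\epsilon_{K'}+|\alpha_K-\alpha_{K'}| .
\end{equation}
Take $0\le\chi\in C_0^\infty(\cO)$ with $\chi=1$ near $\bar\cO'$, and put
\[
v_K=\chi(x_K)\Big(\alpha_K-\frac{\sqrt3}4w(x_K)^2\Big).
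\]
Then $|v_K|\lesssim\delta_K$ and $v_K-v_{K'}=\chi(x_K)(\alpha_K-\alpha_{K'})+O(h)$. Summation by parts and \eqref{eq:area} give
\[
\sum_e(\alpha_K-\alpha_{K'})(v_K-v_{K'})=\sum_Kv_K\sum_{\tilde K}(\alpha_K-\alpha_{\tilde K})
\lesssim\sum_{K\subset\cO}\delta_K\epsilon_K=o(h^{-1}).
\]
Also $|\alpha_K-\alpha_{K'}|\lesssim\delta_K+\delta_{K'}$, so the terms $O(h)$ contribute at most $Ch\sum_K\delta_K\lesssim h^{-1/2}$. Hence $\sum_{e\subset\cO'}(\alpha_K-\alpha_{K'})^2=o(h^{-1})$, and \eqref{eq:dCR} gives the required bound.
\end{proof}

\end{document}
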